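# Achromatic Rapid Acquisition Pair Distribution Function Analysis

Claude

*Autonomous unpublished manuscript*

## Synopsis

If each wavelength of a broad X-ray band is scattered at its own distance from an area detector, the complete Debye–Scherrer rings of all the wavelengths nearly coincide. Bandwidth broadening is reduced more than tenfold on a flat detector and about a hundredfold on a cardioid detector.

## Abstract

Pair distribution function (PDF) measurements with area detectors can be accelerated by widening the energy band, but a relative bandwidth $B$ smears the momentum transfer $Q$ by $BQ$. A geometry is derived that avoids this trade-off over the whole pattern. A polychromatic fan is focused on the centre of the detector and crosses a thin, inclined powder layer. For 97.6 keV X-rays, $Q_{\max}=28.5$ Å⁻¹ and $B=2\%$, the worst-case smearing falls from 0.57 Å⁻¹ to less than 0.053 Å⁻¹ on a flat detector. It falls to less than 0.0054 Å⁻¹ on a cardioid of revolution, the only surface that allows complete first-order cancellation. Both bounds hold at every pixel and to all orders in the bandwidth. In root-mean-square terms, the flat design is within 3% of the first-order limit for any flat detector that records complete rings. A Fisher-information bound shows that, at equal throughput of the optics, no deconvolution of conventional data can match the resulting saving in counting time. The results are analytical and have not been tested experimentally.

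## 1. Introduction

Many processes of interest in disordered and nanocrystalline materials are fast, and they change the structure both between neighbouring atoms and over several nanometres. The atomic pair distribution function (PDF) covers these length scales in one measurement (Egami & Billinge, 2003). Sharp PDF peaks require a large maximum momentum transfer $Q_{\max}$. A long range in distance $r$ requires a small instrumental width $\Delta Q$.

Chupas *et al.* (2003) reduced the counting time from hours to seconds by combining high-energy X-rays with a flat area detector. Their rapid acquisition (RA-PDF) measurements reached $Q_{\max}=28.5$ Å⁻¹ with $\Delta Q\simeq0.05$ Å⁻¹, and retained information to about 40 Å. A direct way to go faster is to accept more of the source spectrum. However, a band of relative width $B$ contributes $BQ$ to $\Delta Q$, so a band of only 0.18% equals that entire resolution at $Q_{\max}$. Here we show that a band eleven times wider can be used on the same detector with the same worst-case broadening.

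Later developments have brought faster detectors (Chupas *et al.*, 2007) and inclined detectors (Burns *et al.*, 2023). Magnard *et al.* (2023) used a broad-band multilayer monochromator to obtain PDFs of clusters in solution in 3 ms. Sapnik *et al.* (2025) obtained PDFs to $Q_{\max}=16.6$ Å⁻¹ from single free-electron-laser pulses. The resolution of such area-detector instruments has been analysed by Chernyshov *et al.* (2024). All of them are subject to the broadening $BQ$.

The closest earlier work is that of Lienert *et al.* (1998). They used the energy–angle correlation of a focused high-energy beam to compensate the dispersion of powder peaks, with a minimum in the width near one reflection. We show below that an energy–angle correlation alone gives no gain over a complete ring. Several other ingredients also have precedents:

- Focusing the incident beam on the detector is the principle of the Guinier camera.
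- Spreading the energies across the sample is used in inelastic scattering (Fung *et al.*, 2004; Shvyd'ko, 2016).
- Focusing loci for detectors are used in time-of-flight neutron diffraction (Carpenter, 1967).
- Lens systems can give wavelength-independent diffraction patterns in paraxial optics (Morris, 1981).

To our knowledge, neither the compensation of complete wide-angle X-ray rings by a correlation between wavelength and distance, nor its limits, has been described.

To be useful for PDF analysis, a compensation scheme must work at all scattering angles and azimuths at once, and over a finite band. We first find the limit for a flat detector and then give a geometry that nearly attains it. We next treat curved detectors and, finally, the counting time.

## 2. Method

We assume geometrical optics and single elastic scattering by a homogeneous, isotropic powder. The band is taken to contain no absorption edge of the sample.

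A photon of wavenumber $k$ and unit direction $\mathbf n$ scatters at $\mathbf x$ and reaches a pixel at $\mathbf p$. Put $R=|\mathbf p-\mathbf x|$ and

$$\mathbf u=\frac{\mathbf p-\mathbf x}{R}=\mathbf n\cos2\theta+\mathbf e\sin2\theta,\qquad Q=2k\sin\theta, \tag{1}$$

where $\mathbf e$ is a unit vector normal to $\mathbf n$. At a fixed pixel, $d\mathbf u=-[d\mathbf x-\mathbf u(\mathbf u\cdot d\mathbf x)]/R$. Differentiating $\cos2\theta=\mathbf n\cdot\mathbf u$ gives

$$d(2\theta)=-\mathbf e\cdot d\mathbf n+\frac{\sin2\theta\;\mathbf n\cdot d\mathbf x-\cos2\theta\;\mathbf e\cdot d\mathbf x}{R}, \tag{2}$$

$$dQ=Q\left(\frac{dk}{k}+\frac{\cos^2\theta}{R}\,\mathbf n\cdot d\mathbf x\right)-k\cos\theta\;\mathbf e\cdot\left(d\mathbf n+\frac{\cos2\theta}{R}\,d\mathbf x\right). \tag{3}$$

On a detector symmetric about the beam, the last term of (3) changes sign across a ring. A displacement along the beam acts equally at all azimuths, so it can offset $dk/k$.

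The proposed geometry uses this fact. The band is $k=k_0(1+\varepsilon)$ with $0\le\varepsilon\le B$, and a prime denotes $d/d\ln k$. All incident rays are aimed at the detector centre O, which is the origin. The ray of wavenumber $k$ has direction and scattering point

$$\mathbf n=(\sin\alpha,0,\cos\alpha),\qquad \mathbf x=-\ell\,\mathbf n,\qquad \ell=L\,(k/k_0)^a, \tag{4}$$

where $\alpha(k_0)=0$ and $|\alpha'|\le w$. Harder photons therefore scatter farther from the detector. The sample is a layer through the points $\mathbf x(k)$. It is inclined to the beam by an angle $\gamma$, with $\tan\gamma=|\alpha'|/a$. We first treat it as thin, and consider finite thickness and focal size in §4.

A focusing bent crystal produces a fan of this kind (Schulze *et al.*, 1998; Lienert *et al.*, 1998). For a collimated incident beam, Bragg's law gives $|\alpha'|=2\tan\theta_B$, which is largest at $k_0$.

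The pixels used are those with $\theta\le\theta_m$ at $k_0$, so that $Q_{\max}=2k_0\sin\theta_m$. Throughout,

$$2\theta_m\le60^\circ,\qquad w\le0.1,\qquad B\le0.1 .$$

Write $s=\sin\theta$, $s_m=\sin\theta_m$ and $y=s_m^2\le\tfrac14$, and define

$$g(s)=\cos^2\theta\cos2\theta=1-3s^2+2s^4,$$

$$\Gamma_0=\frac{8-18y+11y^2}{y\,(6-5y)},\qquad a_0=\frac{8}{8-18y+11y^2}. \tag{5}$$

The *chromatic spread* of a pixel is the length of the interval of $Q$ that it receives over the band. In a conventional instrument its largest value is $BQ_{\max}$.

The numerical examples use the settings of Chupas *et al.* (2003): $2\pi/k_0=0.12707$ Å, $L=242.12$ mm and $Q_{\max}=28.5$ Å⁻¹. These give $2\theta_m=33.5^\circ$, $y=0.08305$, $\Gamma_0=14.19$ and $a_0=1.216$. For a Si 111 fan, $w=0.04054$. All numbers below are evaluations of closed formulae.

## 3. Results

Both results for the flat detector rest on one polynomial estimate.

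**Lemma.** *Let $H_a(s)=s\,[1-a\,g(s)]$. For every real $a$,*

$$\max\{|H_a(s_m/2)|,\ |H_a(s_m)|\}\ge s_m/\Gamma_0. \tag{6}$$

*For $a=a_0$ and all $0\le s\le s_m$,*

$$|H_{a_0}(s)|\le(1+y^2/11)\,s_m/\Gamma_0. \tag{7}$$

*Proof.* The numbers $g_1=g(s_m/2)=1-3y/4+y^2/8$ and $g_2=g(s_m)=1-3y+2y^2$ are positive. For every $a$,

$$g_1H_a(s_m)-2g_2H_a(s_m/2)=s_m(g_1-g_2).$$

Since $(g_1+2g_2)/(g_1-g_2)=\Gamma_0$, inequality (6) follows.

For (7), put $X=s/s_m\in[0,1]$. Substitution gives

$$H_{a_0}=\frac{s_m}{\Gamma_0}\,\frac{P}{6-5y},\qquad P=6(4X^3-3X)+y(11X-16X^5).$$

With $Y=2X-1$, expansion verifies the identities

$$(6-5y)-P=(1-X)\left[6(1+2X)^2-y(5+16X+16X^2+16X^3+16X^4)\right],$$

$$(6-5y)+P=Y^2\left[6(1+X)-y(2+3X+4X^2+4X^3)\right]+3yY.$$

For $y\le\frac14$, the first square bracket is positive and the second is at least $11/2$. Hence $P\le6-5y$. Also,

$$(6-5y)+P\ge\tfrac{11}{2}Y^2+3yY\ge-\tfrac{9}{22}y^2\ge-(6-5y)\,y^2/11 .$$

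These two bounds give (7). ∎

We first ask how much any flat-detector instrument can achieve. Let the scattering events have an arbitrary joint distribution of $(\varepsilon,d\mathbf n,d\mathbf x)$, common to all pixels and with finite variances. This allows any spectrum, any sample shape and any correlations in the beam. Let $\sigma_\varepsilon>0$ be the standard deviation of $\varepsilon$. Let $\sigma_Q^2(\theta)$ be the variance of the first-order shift (3), averaged over the azimuth of a ring.

**Result 1 (limit for a flat detector).** *For a flat detector at any tilt that records complete rings up to $\theta_m$,*

$$\max_{\theta\le\theta_m}\sigma_Q(\theta)\ge\sigma_\varepsilon Q_{\max}/\Gamma_0. \tag{8}$$

*Suppose that $\varepsilon$ is uncorrelated with the scattering position. Then $\sigma_Q\ge\sigma_\varepsilon Q$ on every ring, whatever the correlation between energy and direction.*

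*Proof.* A plane has the equation $1/R=\mathbf m\cdot\mathbf u$ for a fixed vector $\mathbf m$. Let $\parallel$ and $\perp$ refer to $\mathbf n$. Around a ring, $\mathbf e$ averages to zero and $(\mathbf m\cdot\mathbf e)(\mathbf e\cdot d\mathbf x)$ averages to $\frac12\mathbf m_\perp\cdot d\mathbf x_\perp$. The ring average of (3) is therefore

$$Q\,[\varepsilon+g(s)Z],\qquad Z=m_\parallel\,dx_\parallel-\tfrac12\,\mathbf m_\perp\cdot d\mathbf x_\perp ,$$

where $Z$ does not depend on $\theta$.

Put $a=-\mathrm{Cov}(Z,\varepsilon)/\sigma_\varepsilon^2$. Convexity of the variance, followed by the Cauchy–Schwarz inequality, gives

$$\sigma_Q^2\ge Q^2\,\mathrm{Var}(\varepsilon+gZ)\ge Q^2\,\frac{\mathrm{Cov}(\varepsilon+gZ,\varepsilon)^2}{\sigma_\varepsilon^2}=\left[2k_0\sigma_\varepsilon H_a(s)\right]^2 .$$

Now (6) gives (8). In the uncorrelated case $a=0$, which gives the second statement. ∎

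The geometry (4) comes close to this limit, and it can be analysed without linearization.

**Result 2 (flat detector, finite band).** *Take the geometry (4) with $a=a_0$ and the detector in the plane $z=0$. The chromatic spread of every pixel is at most $BQ_{\max}/\Gamma_F$, where*

$$\frac1{\Gamma_F}=\frac{1+y^2/11}{\Gamma_0}+2\sin\theta_m\cos^3\theta_m\,(w+a_0\nu)+w\nu,\qquad \nu=\tan(wB). \tag{9}$$

*Proof.* Let $\mathbf p=\rho(\cos\varphi,\sin\varphi,0)$ with $\rho>0$. Put $\mu=\mathbf p\cdot\mathbf n=\rho\cos\varphi\sin\alpha$ and $\rho_\perp=(\rho^2-\mu^2)^{1/2}$. Resolving $\mathbf p+\ell\mathbf n$ along and across $\mathbf n$ gives, exactly,

$$\tan2\theta=\rho_\perp/(\ell+\mu).$$

Since $\ell'=a_0\ell$,

$$(\ln\tan2\theta)'=-(a_0+\eta),\qquad \eta=\frac{\mu'-a_0\mu}{\rho_\perp}\tan2\theta+\frac{\mu\mu'}{\rho_\perp^2}. \tag{10}$$

We have $\rho_\perp\ge\rho\cos\alpha$ and $|\alpha|\le wB$. Thus $|\mu'|/\rho_\perp\le w$ and $|\mu|/\rho_\perp\le\nu$, so that

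$$|\eta|\le(w+a_0\nu)\tan2\theta+w\nu .$$

Because $a_0>1$, this is less than $a_0$ whenever $2\theta\le60^\circ$. By (10), $\theta$ decreases as $k$ increases, so $\theta\le\theta_m$ throughout the band.

Equation (10) also gives $(2\theta)'=-\sin2\theta\cos2\theta\,(a_0+\eta)$. Therefore

$$\frac{dQ}{dk}=2s\,[1-g\,(a_0+\eta)]=2H_{a_0}(s)-2sg\eta. \tag{11}$$

Here $0\le sg\le s_m$. Moreover, $sg\tan2\theta=2\sin^2\theta\cos^3\theta$, which increases with $\theta$ for $s^2<2/5$. Together with (7), these facts give $|dQ/dk|\le2s_m/\Gamma_F$. Integration over a range of $k$ of length at most $k_0B$ completes the proof. ∎

As $w\to0$, $\Gamma_F$ tends to $\Gamma_0/(1+y^2/11)$. The limit (8) is therefore sharp to within 0.07% in our example.

With the Si 111 fan and $B=2\%$, equation (9) gives $\Gamma_F=10.9$, a guarantee for the worst pixel. The ring average is better. To first order $|\eta|=w\tan2\theta\,|\cos\varphi|$, and the cross term in the square of (11) averages to zero. Hence

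$$\frac{\sigma_Q}{\sigma_\varepsilon Q_{\max}}\le\left[\left(\frac{1+y^2/11}{\Gamma_0}\right)^2+2w^2\sin^2\theta_m\cos^6\theta_m\right]^{1/2}\simeq\frac1{13.9},$$

which is within 3% of the limit $1/14.19$.

A larger gain over complete rings requires a detector that is not a single plane. Its ideal shape is unique.

**Result 3 (cardioid detector).**

*(i) Let a detector cover the cone $\theta\le\theta_m$, at a distance $R(\mathbf u)$ that is positive and continuous, with $R(\mathbf n)=L$. Let $\mathbf n$ and $\mathbf x$ be any differentiable functions of $k$. Then $Q'=0$ at $k_0$ for all pixels if and only if $\mathbf n'=0$, $\mathbf x'=-L\mathbf n$ and*

$$R=L\cos^2\theta=\tfrac12L\,(1+\cos2\theta). \tag{12}$$

*(ii) Take the geometry (4) with $a=1$, and place the pixels on the cardioid (12), measured from $\mathbf x(k_0)$. The chromatic spread of every pixel is at most $BQ_{\max}/\Gamma_C$, where*

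$$\frac1{\Gamma_C}=\frac{w\tan\theta_m+[1+w/(2s_m)]\,KB}{2(1-KB)},\qquad K=3\tan^2\theta_m+2w\tan\theta_m. \tag{13}$$

*Proof.* (i) Sufficiency follows at once from (3). Conversely, suppose that $Q'=0$ at all pixels. Letting $\theta\to0$ in (3), for each $\mathbf e$, gives $\mathbf x'_\perp=-L\mathbf n'$. The condition $Q'=0$ then reads

$$2\tan\theta\,(R+x'_\parallel\cos^2\theta)=(\mathbf e\cdot\mathbf n')(R-L\cos2\theta). \tag{14}$$

Choosing $\mathbf e$ normal to $\mathbf n'$ and letting $\theta\to0$ gives $x'_\parallel=-L$.

If $\mathbf n'\ne0$, then for small $\theta>0$ we can choose $\mathbf e$ with $\mathbf e\cdot\mathbf n'=2\tan\theta$. Equation (14) would then give $\cos^2\theta=\cos2\theta$, which is false. Thus $\mathbf n'=0$ and $\mathbf x'_\perp=0$, and (14) reduces to (12).

(ii) Fix a pixel and follow it through the band. Put $T=\tan\theta$ and $\omega=\mathbf e\cdot\mathbf n'$, so that $|\omega|\le w$. Define $\kappa$ by $R=(1+\kappa)\,\ell\cos^2\theta$. Then $\kappa=0$ at $k_0$.

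Here $\mathbf x'=-\ell(\mathbf n+\mathbf n')$. Equation (2) and $R'=-\mathbf u\cdot\mathbf x'$ give

$$(2\theta)'=-\frac{2T+\omega(\kappa+T^2)}{1+\kappa},\qquad \frac{R'}R=\frac{1-T^2+2T\omega}{1+\kappa}. \tag{15}$$

Since $[\ln(1+\kappa)]'=R'/R-1+T\,(2\theta)'$, we obtain

$$\kappa'=-(1+T\omega)\,\kappa-3T^2+T\omega\,(2-T^2).$$

As long as $\theta\le\theta_m$, the coefficient $1+T\omega$ is positive and the last two terms together have modulus at most $K$. It follows that

$$|\kappa|\le K\ln(k/k_0)\le K\varepsilon\le KB<1 .$$

Our parameter ranges give $w(KB+\tan^2\theta_m)<2\tan\theta_m$. By (15), $\theta'<0$ whenever $\theta=\theta_m$. Hence $\theta$ cannot exceed $\theta_m$, and the bound on $\kappa$ holds over the whole band.

Finally, $dQ/dk=2s+\cos\theta\,(2\theta)'$, so that

$$\left|\frac{dQ}{dk}\right|=\frac{|2s\kappa-\omega\cos\theta\,(\kappa+T^2)|}{1+\kappa}\le\frac{(2s_m+w)K\varepsilon+ws_m\tan\theta_m}{1-KB}.$$

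Integrating with $dk=k_0\,d\varepsilon$ over $0\le\varepsilon\le B$ gives (13). ∎

The ideal beam of part (i) is the limit $w\to0$ of the fan in part (ii). Table 1 collects the bounds for a Si 111 fan.

**Table 1.** Largest chromatic spread (Å⁻¹) for $Q_{\max}=28.5$ Å⁻¹. The last two columns are upper bounds, with the guaranteed gain in parentheses.

| $B$ | Conventional | Flat, equation (9) | Cardioid, equation (13) |
|---|---|---|---|
| 1% | 0.285 | 0.027 (10.9) | 0.0022 (129) |
| 2% | 0.570 | 0.053 (10.9) | 0.0054 (107) |
| 5% | 1.425 | 0.132 (10.8) | 0.021 (70) |

These bounds do not depend on the shape of the spectrum, or on how absorption and detector efficiency weight it.

They translate directly into real space, because an atom pair at distance $r$ contributes an oscillation $\sin Qr$ to the data. A spread $\Delta$ leaves at least a fraction $\cos(r\Delta/2)$ of its amplitude for $r\Delta\le\pi$. A uniform spread multiplies the amplitude by $\sin(r\Delta/2)/(r\Delta/2)$. For a uniform 2% band and $r=40$ Å, this factor is about 0.83 or more everywhere on the flat detector. In a conventional instrument its modulus at $Q_{\max}$ is below 0.09.

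One might instead try to recover the lost amplitude by deconvolution, perhaps with a specially shaped spectrum. To compare the two approaches we use the first-order resolution model with Poisson noise. A pixel receives momentum transfers $q=Q+D\varepsilon+\xi$, where the geometrical blur $\xi$ is independent of $\varepsilon$ and has characteristic function $\chi$. A conventional instrument has $D=Q$. The present one has $|D|\le Q_{\max}/\Gamma_F$.

Let $\Phi(\varepsilon)$ be the spectral flux, $N=\int\Phi\,d\varepsilon$, and $\hat\Phi(v)=\int\Phi\,e^{iv\varepsilon}d\varepsilon$. Let the scattering be proportional to $1+\mathrm{Re}(Ae^{iqr})$, where $A$ is the weak structural signal at distance $r$. The smooth prefactor, which includes Compton scattering and detector efficiency, is taken as constant across the band. For an exposure $t_e$, the mean count is

$$Ct_e\left\{N+\mathrm{Re}\left[Ae^{iQr}\chi(r)\hat\Phi(Dr)\right]\right\},$$

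with $C$ a constant. The Fisher information of a Poisson count is the squared derivative of its mean, divided by the mean. At $A=0$, summed over the real and imaginary parts of $A$, it equals

$$Ct_e\,|\chi(r)|^2J(r),\qquad J(r)=|\hat\Phi(Dr)|^2/N. \tag{16}$$

No processing of the data can increase this information. At equal $C$ and $\chi$, the exposure needed to collect a given amount of it is proportional to $1/J$.

**Result 4 (counting time).** *Let the available spectral flux be at most $\Phi_0$, and let the PDF be required up to $r_m$.*

*(i) For a conventional instrument with any spectrum $0\le\Phi\le\Phi_0$,*

$$\frac1{r_m}\int_0^{r_m}J(r)\,dr\le\frac{\pi\Phi_0}{Q\,r_m}. \tag{17}$$

*(ii) Let the fan deliver a spectral flux $\tau\Phi_0$ over a band $B=7\Gamma_F/(3Q_{\max}r_m)$. Then, at every pixel and for every $r\le r_m$,*

$$J(r)\ge1.449\,\frac{\tau\,\Gamma_F\,\Phi_0}{Q_{\max}r_m}. \tag{18}$$

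*Proof.* (i) By Plancherel's theorem,

$$\int_0^\infty|\hat\Phi(v)|^2dv=\pi\int\Phi^2d\varepsilon\le\pi\Phi_0N .$$

Substituting $v=Qr$ gives (17).

(ii) For a rectangular band, $J=\tau\Phi_0B\,(\sin U/U)^2$ with $U=B|D|r/2\le7/6$. The function $\sin U/U$ is positive and decreasing on this interval. Since $(7/3)\,[\sin(7/6)/(7/6)]^2>1.449$, inequality (18) follows. ∎

The noise in a PDF is normally dominated by the data near $Q_{\max}$, where the form factors are smallest. There, (18) exceeds the ceiling (17) by a factor of at least $0.46\,\tau\Gamma_F$, which is $5.0\,\tau$ in our example. Thus, whatever its spectrum and data treatment, a conventional instrument needs at least $5\tau$ times the exposure to match the fan at all $r\le r_m$.

Against a rectangular conventional band of any width, the factor at $r_m$ is $10.9\,\tau$, because $2\sin^2U/U<1.45$ for all $U>0$. For $r_m=50$ Å, the best rectangular conventional band is 0.16%, whereas the fan uses 1.8%.

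## 4. Discussion

The bandwidth of an RA-PDF instrument has until now been limited to $\Delta Q/Q_{\max}$. On a flat detector with complete rings, the true limit is larger by the factor $\Gamma_0$, which is approximately $16k_0^2/(3Q_{\max}^2)$ at small angles. The high energies already used for RA-PDF are therefore favourable. The second setting of Chupas *et al.* (2003), 80.725 keV and $Q_{\max}=18.5$ Å⁻¹, has $\Gamma_0=24$. At $2\theta_m=60^\circ$, $\Gamma_0$ is only 3.5, and a curved detector becomes the better choice.

The dimensions required are moderate. In the flat example with $B=2\%$, the fan is 0.2 mm wide at the sample. It illuminates a strip 5.9 mm long, inclined at $\gamma=1.9^\circ$. The curve (4) is straight to better than 1 µm over this length, so a flat layer suffices. A layer 43 µm thick gives each ray the same 1.3 mm path in the powder as the original experiment.

The broadening caused by this path length $t$ is not removed. A thick layer is a stack of thin layers (4) with different values of $L$, and Result 2 applies to each, with $\theta_m$ taken for the layer nearest the detector. The total spread is therefore at most the chromatic bound plus the ordinary thickness spread at $k_0$. By (3), the latter is $Qg\,t/L$ to first order, as for a conventional plate. Pixel size and beam width normal to the fan also contribute as usual.

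Two imperfections of the fan add to the width at first order. A focal line of width $b$ shifts the scattering point along the beam by $b/\tan\gamma$. This is 0.15 mm for $b=5$ µm, which is small compared with $t$, and Lienert *et al.* (1998) obtained a 1.2 µm line focus at 90 keV. In addition, any relative bandwidth $\beta$ contained in a single direction of the fan is uncompensated and contributes $\beta Q$. It should be kept below $B/\Gamma_F$.

The cardioid need not be followed exactly. By (3), a relative error in the radial position of a pixel adds about the same amount to $1/\Gamma_C$. An error of 1 mm thus adds about 0.005, which suggests that small flat modules would be adequate.

The main practical question left open is the throughput $\tau$ of the fan optics, relative to a conventional monochromator. Results 1–3 do not depend on it, but the saving in counting time does. A bent crystal may reflect each wavelength from only part of the incident beam, and we have not established a value of $\tau$ for any particular optic. In our example the fan outperforms every rectangular conventional band if $\tau>0.1$, and every conventional spectrum if $\tau>0.2$. The source must also supply the wider band, and the sample must tolerate the higher dose rate.

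Finally, absorption in the inclined layer depends on azimuth and must be corrected before the rings are integrated. The ratio of Compton to elastic scattering is not improved.

## 5. Conclusions

Correlating wavelength with sample-to-detector distance largely cancels the bandwidth broadening of an entire powder pattern. At the energy and $Q$ range of the original RA-PDF experiment, a 2% band is compensated by a factor of at least 10.9 on the same flat detector, and at least 107 on a cardioid. The flat design is close to the best possible, and the cardioid is the only surface on which first-order cancellation can be complete. With efficient fan optics, this would allow time-resolved PDF studies to use broad-band flux while retaining structural information over several nanometres.

## References

Burns, N. *et al.* (2023). *J. Appl. Cryst.* **56**, 510–518.

Carpenter, J. M. (1967). *Nucl. Instrum. Methods*, **47**, 179–180.

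Chernyshov, D., Marshall, K. P., North, E. T., Fuller, C. A. & Wragg, D. S. (2024). *Acta Cryst.* A**80**, doi:10.1107/S2053273324006569.

Chupas, P. J., Chapman, K. W. & Lee, P. L. (2007). *J. Appl. Cryst.* **40**, 463–470.

Chupas, P. J., Qiu, X., Hanson, J. C., Lee, P. L., Grey, C. P. & Billinge, S. J. L. (2003). *J. Appl. Cryst.* **36**, 1342–1347.

Egami, T. & Billinge, S. J. L. (2003). *Underneath the Bragg Peaks: Structural Analysis of Complex Materials*. Oxford: Pergamon.

Fung, H. S. *et al.* (2004). *AIP Conf. Proc.* **705**, 655–658.

Lienert, U., Schulze, C., Honkimäki, V., Tschentscher, Th., Garbe, S., Hignette, O., Horsewell, A., Lingham, M., Poulsen, H. F., Thomsen, N. B. & Ziegler, E. (1998). *J. Synchrotron Rad.* **5**, 226–231.

Magnard, N. P. L., Sørensen, D. R., Kantor, I., Jensen, K. M. Ø. & Jørgensen, M. R. V. (2023). *J. Appl. Cryst.* **56**, 825–833.

Morris, G. M. (1981). *Appl. Opt.* **20**, 2017–2025.

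Sapnik, A. F. *et al.* (2025). *IUCrJ*, **12**, 531–547.

Schulze, C., Lienert, U., Hanfland, M., Lorenzen, M. & Zontone, F. (1998). *J. Synchrotron Rad.* **5**, 77–81.

Shvyd'ko, Yu. (2016). *Phys. Rev. Lett.* **116**, 080801.
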